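\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}

\title{Additive functions on shifted primes and on the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The concentration function of an additive function on shifted primes is bounded in terms of its concentration function on the integers, and the factor lost in the comparison is shown to be best possible.
\end{abstract}

\maketitle

Throughout, $f$ is a real \emph{additive} function: $f(mn)=f(m)+f(n)$ for coprime $m,n$. Write $C_h$ for the proportion of the positive integers $n\le x$ with $h<f(n)\le h+1$, and put $C=\sup_hC_h$. Fix a nonzero integer $a$, and write $Q_h$ for the proportion of the primes $p\le x$ with $p+a>0$ and $h<f(p+a)\le h+1$. This paper asks how large $Q_h$ can be when $C$ is given.

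The letters $p,\ell$ denote primes. Implied constants are absolute, except that those in estimates for $Q_h$, and in the examples for a fixed shift, may depend upon $a$.

Put
\[
W(x)=4+\min_\lambda\Big(\lambda^2+\sum_{p\le x}\frac1p\min(1,|f(p)-\lambda\log p|)^2\Big).
\]
Ruzsa \cite{Ru}, sharpening work of Hal\'asz \cite{Ha}, showed that $C\ll W(x)^{-1/2}$. Timofeev \cite{Ti} obtained this bound for $Q_h$ with an extra factor $(\log W(x))^2$, and Elliott \cite{E1,E2} proved that
\begin{equation}\label{ell}
Q_h\ll W(x)^{-1/2}.
\end{equation}
Some functions attain \eqref{ell}. However, $W(x)\ll\log\log x$, so the bound never falls below the order $(\log\log x)^{-1/2}$, however widely the values of $f$ are dispersed.

For $0<\gamma\le1$ and $x\ge10^7$ define
\[
\Delta_x(\gamma)=\gamma\log\Big(2+\frac{\log(1/\gamma)}{\log\log\log x}\Big)+\frac{\log\log x}{\log x}.
\]
This increases with $\gamma$, while $\Delta_x(\gamma)/\gamma$ decreases.

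\begin{theorem}
Uniformly in $h$, $f$ and $x\ge10^7$ we have $Q_h\ll\Delta_x(C)$.
\end{theorem}

For an integer $N$, let $S_h$ be the proportion of the primes $p<N$ with $h<f(N-p)\le h+1$. Let $D$ be the supremum over $h$ of the proportion, among the $\phi(N)$ integers $n\le N$ prime to $N$, of those with $h<f(n)\le h+1$.

\begin{theorem}
Uniformly in $h$, $f$ and $N\ge10^7$ we have $S_h\ll\Delta_N(D)$.
\end{theorem}

One might expect $Q_h\ll C$ apart from a small additive error. That is false, and $\Delta_x$ measures the failure.

\begin{theorem}
\textup{(i)} Let $x$ be large and $1/\log x\le\gamma\le1$. There are $f$ and $h$ with
\[
C\ll\gamma,\qquad Q_h\gg\gamma\log\Big(2+\frac{\log(1/\gamma)}{\log\log\log x}\Big).
\]
The same holds for $D$ and $S_h$ when $x=N$ is a large prime.

\textup{(ii)} For infinitely many $N$ there are $f$ and $h$ with
\[
D\ll\Big(\frac{\log\log N}{\log N}\Big)^2,\qquad S_h\gg\frac{\log\log N}{\log N}.
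\]
\end{theorem}

Theorem 1 gives $Q_h\ll C+(\log\log x)^{-A}$ for each fixed $A$, with a constant depending on $A$. The case $A=1/2$ and Ruzsa's inequality recover \eqref{ell}. Beyond this, every concentration bound on the integers now passes to the shifted primes, down to the level $\log\log x/\log x$, at a cost of at most $\log\log\log x$. Theorem 2 is the corresponding comparison for the sequence $N-p$, which Elliott also treated.

A finitely generated torsion-free abelian group embeds in $\mathbb R$, and the embedding may be dilated. The theorems therefore apply to the largest frequency of a single value of an additive function with values in any torsion-free abelian group. In particular they cover the simultaneous values of any number of real additive functions, with constants independent of that number.

Bounds of the shape \eqref{ell} have been extended to twin primes by Wong \cite{Wo} and to weighted sequences by Timofeev and Khripunova \cite{TK}. Goudout \cite{Go} treats several polynomial arguments under a restriction on the functions. Ford \cite{Fo} transfers statistics of the prime factors of size $x^{o(1)}$ from integers to shifted primes. For a fixed shift, a recent preprint of Hughes \cite[Theorem 3]{Hu} compares multiplicative functions on shifted primes asymptotically with a model sifted up to a power of $\log x$, with error $(\log x)^{-1/2+\varepsilon}$. The weight in that model has size $\log\log x$, so a direct passage to $C$ loses that factor. None of these results is used here.

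The Fej\'er kernel, the separate sifting of small and large primes, and the removal of primes from the sieve to avoid exceptional characters all come from Elliott's argument. His exceptional prime varies with the Fourier variable, which obstructs a comparison with $C$ by positivity. Here one set of primes is removed for all values of that variable, and its size is controlled by $C$ itself. Lemma 1 is a multiplicative relative of Mallesham's bound for primes in sumsets \cite{Ma}; high moments serve a similar purpose in \cite{CH}. The obstruction caused by the largest primes appears in \cite{E1}, \cite{GSh} and \cite[Proposition 4]{Hu}. The slow variation of mean values that enters Lemma 4 is studied in general in \cite{GS}.

\medskip

I prove Theorems 1 and 2 together. Let $x$ be large and let $a$ be \emph{any} integer with $0<|a|\le x$. Put $L=\log x$ and $T=\log L$. Let $\gamma$ be the supremum over $h$ of the proportion, among the integers $n\le x$ prime to $a$, of those with $h<f(n)\le h+1$. I shall show that, with an absolute constant,
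\begin{equation}\label{main}
\#\{n\le x:\ |n-a|\text{ prime},\ h<f(n)\le h+1\}\ll\frac xL\,\Delta_x(\gamma).
\end{equation}
Theorem 2 is the case $a=x=N$. For fixed $a$ we have $\gamma\ll_aC$, and at most $|a|$ primes $p\le x$ have $p+a>x$, so Theorem 1 follows too. For bounded $x$ or $N$ the theorems are trivial.

Let $y=T^{1/20}$, let $q$ be the product of the primes $\ell\le y$ not dividing $a$, and set
\[
\alpha=\phi(|a|)/|a|,\qquad V=\alpha\phi(q)/q.
\]
Then $q\le e^{2y}$, $\alpha\gg1/T$ and $\sum_{p\mid a}1/p\ll\log T$. The number of $n\le x$ prime to $a$ is $\asymp\alpha x$. I use the standard sieve bound \cite[Chapter 2]{HR}
\begin{equation}\label{pair}
\#\{p\le Y:\ |mp-b|\text{ prime}\}\ll\frac{m|b|}{\phi(m|b|)}\,\frac{Y}{(\log Y)^2},
\end{equation}
valid uniformly for $Y\ge2$ and coprime integers $m\ge1$, $b\ne0$.

The first two lemmas replace primality by the condition $(n-a,q)=1$.

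\begin{lemma}
Let $MK=x$, $M\ge L^{28}$ and $K\ge e^{\sqrt L}$. Let $\cM\subset[1,M]$ and $\cK\subset[1,K]$ be sets of integers. The number $Z$ of pairs $(m,k)\in\cM\times\cK$ with $|mk-a|$ prime satisfies
\[
Z\ll\frac{|\cM||\cK|}{VL}+\frac{x}{L^{12}}.
\]
\end{lemma}

\begin{proof}
We may assume that $|\cM|\ge ML^{-12}$ and $|\cK|\ge KL^{-12}$. Put $w=L^{14}$, $z=x^{1/20}$ and $J=\lceil T^3\rceil$. Let $P$ and $R$ be the products of the primes not dividing $a$ in $[2,w]$ and $(w,z]$ respectively.

Suppose that $\nu(\ell)\le2T$ residue classes modulo each $\ell\le w$ are removed from the integers $k\le K$. The number of survivors, and the inclusion--exclusion sum for it truncated after products of $2J$ primes, are both
\begin{equation}\label{brun}
K\prod_{\ell\le w}\Big(1-\frac{\nu(\ell)}\ell\Big)+O(Ke^{-T^3}).
\end{equation}
Indeed $\sum\nu(\ell)/\ell\le T^2$, so Bonferroni's inequalities bound the errors by a constant times $KT^{4J+2}/(2J+1)!+(2Tw)^{2J+1}$. The last term is $\exp(O(T^4))$.

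Let $\theta(n)$ be the sum of $\mu(e)$ over the divisors $e$ of $(n,P)$ with at most $2J$ prime factors, so that $\theta(n)\ge1_{(n,P)=1}$. The fundamental lemma of the sieve \cite[Lemma 6.3]{IK} supplies weights $|\lambda_d|\le1$, supported on $d\le z^2$, for which $\sum_{d\mid(n,R)}\lambda_d\ge1_{(n,R)=1}$ and, for $1\le b\le x$,
\[
\sum_{d\mid R,\ (d,b)=1}\frac{\lambda_d}{\phi(d)}\ll\prod_{\ell\mid R,\ \ell\nmid b}\Big(1-\frac1{\ell-1}\Big)\ll\frac{\log w}{L}.
\]
The last step holds because $ab$ has $O(L)$ prime factors. We have
\[
Z\le\sum_{m\in\cM,\ k\in\cK}\theta(mk-a)\sum_{d\mid(mk-a,R)}\lambda_d+O(x^{1/10}).
\]
Expand $\theta$, and detect $mk\equiv a\pmod{ed}$ by characters; here $(a,ed)=1$ and $ed\le x^{1/5}$. The characters that are principal modulo $d$ contribute
\[
\sum_{m,k}\theta(mk-a)\sum_{d\mid R,\ (d,mk)=1}\frac{\lambda_d}{\phi(d)}\ll\frac{\log w}L\sum_{m,k}\theta(mk-a).
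\]
The others have conductor above $w$, and contribute at most
\[
\sum_{j\le x}\frac1{\phi(j)}\sum_{w<j'\le x^{1/5}}\frac1{\phi(j')}\sum_{\substack{\chi\bmod j'\\ \text{primitive}}}\Big|\sum_{\substack{m\in\cM\\(m,j)=1}}\chi(m)\Big|\,\Big|\sum_{\substack{k\in\cK\\(k,j)=1}}\chi(k)\Big|.
\]
By Cauchy's inequality and the large sieve \cite[Theorem 7.13]{IK}, a range $Y<j'\le2Y$ with $w\le Y\le x^{1/5}$ contributes to the inner sums
\[
\ll Y^{-1}\big((Y^2+M)(Y^2+K)x\big)^{1/2}\ll xL^{-14}.
\]
The total is $O(xL^{-12})$. For each $m$, \eqref{brun} lets us replace $\theta(mk-a)$ by the indicator that it majorizes. Hence
\begin{equation}\label{ZA}
Z\ll\frac{\log w}{L}\sum_{k\in\cK}A(k)+\frac x{L^{12}},\qquad A(k)=\#\{m\in\cM:(mk-a,P_1)=1\},
\end{equation}
where $P_1$ is the product of those primes of $P$ that exceed $T^3$.

Put $\sigma(n)=\sum_{\ell\mid(n,P_1)}1/\ell$ and $\delta=e^{-\sigma(P_1)}$. Since $\log T^3\ll\log y$, Mertens' estimate gives $1/T\ll\delta\ll1/(V\log w)$. Let $u=\lceil T\rceil$. Given $m_1,\dots,m_u\in\cM$, put $m_0=0$ and
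\[
\sigma_i=\sigma\Big(\prod_{0\le j<i}(m_i-m_j)\Big).
\]
The conditions $(m_ik-a,P_1)=1$ remove one class of $k$ modulo $\ell\mid P_1$ for each distinct nonzero residue among the $m_i$. Thus $\sum\nu(\ell)/\ell=u\sigma(P_1)-\sum_i\sigma_i$. By \eqref{brun}, the number of $k\le K$ that satisfy all these conditions is $\ll K\delta^u\prod_ie^{\sigma_i}$.

Now
\[
\sum_{1\le n\le M}e^{T^3\sigma(n)}\le M\prod_{\ell>T^3}\Big(1+\frac{e^{T^3/\ell}-1}{\ell}\Big)\ll M,
\]
so only $O(1+Me^{-T^2/2})$ integers $|n|\le M$ have $\sigma(n)>1/u$. When $m_0,\dots,m_{i-1}$ are given, it follows that $\sigma_i\le1$ for all but $O(ML^{-13})$ values of $m_i$. Always $e^{\sigma_i}\le1/\delta\ll T$. Hence $\sum_{m_i\in\cM}e^{\sigma_i}\ll|\cM|$. Summing over $m_u,\dots,m_1$ in turn gives
\[
\sum_{k\le K}A(k)^u\le K(c\delta|\cM|)^u
\]
with $c$ absolute. As $(K/|\cK|)^{1/u}\le e^{12}$, H\"older's inequality shows that $\sum_{k\in\cK}A(k)\ll\delta|\cM||\cK|$. Insert this in \eqref{ZA}.
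\end{proof}

\begin{lemma}
The left side of \eqref{main} is
\[
\ll\frac1{VL}\#\{n\le x:\ (n,a)=(n-a,q)=1,\ |f(n)-h|\le2\}+\frac{xT}{L^2}.
\]
\end{lemma}

\begin{proof}
Apart from $O(L)$ exceptions, the integers counted in \eqref{main} satisfy $(n,a)=(n-a,q)=1$. Write $n=mk$, with $k$ the largest prime factor of $n$. Cover $(e^{\sqrt L},x]$ by $O(L^3)$ adjacent intervals $(K',K]$ with $K=(1+L^{-2})K'$, starting at $e^{\sqrt L}$.

We discard four classes of $n$. Those with $k\le e^{\sqrt L}$ number $O(xe^{-\sqrt L/2})$ by \cite[Theorem III.5.1]{Te}. Those with $n>x/(1+L^{-2})$ number $O(xL^{-2})$. Those for which $m$ has a prime factor in the interval containing $k$ number $\ll xL^{-2}\sum_{p\le x}1/p$. Finally, by \eqref{pair}, those with $m\le L^{28}$ number
\[
\ll\frac{x}{\alpha L^2}\sum_{\substack{m\le L^{28}\\(m,a)=1}}\frac1{\phi(m)}\ll\frac{xT}{L^2}.
\]

If a remaining $n$ has $k\in(K',K]$, then $L^{28}<m\le M=x/K$ and no prime factor of $m$ exceeds $K'$. Fix such an interval. For each integer $j$ and each pair of classes $b,c$ modulo $q$ with $(bc-a,q)=1$, form a block $\cM\times\cK$ as follows. The set $\cM$ consists of the $m\le M$ with no prime factor above $K'$ for which
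\[
(m,a)=1,\qquad m\equiv b\pmod q,\qquad j<f(m)\le j+1.
\]
The set $\cK$ consists of the primes $k\in(K',K]$ for which
\[
k\nmid a,\qquad k\equiv c\pmod q,\qquad |f(k)-h+j|<1.
\]
Every remaining $n$ arises from a block. The products $mk$, over all blocks and all intervals, are distinct and belong to the set displayed in the lemma. So the main terms of Lemma 1 add up to an acceptable amount.

The error term of Lemma 1 may be replaced by
\[
\min(|\cM||\cK|,xL^{-12})\le L^{-6}(x|\cM||\cK|)^{1/2}.
\]
For a given interval, $\sum|\cM|\le qM$ and $\sum|\cK|\le2qK$, summed over the blocks. By Cauchy's inequality the errors total $O(qxL^{-6})$ for each interval, and $O(xL^{-2})$ in all.
\end{proof}

The set in Lemma 2 has $O(\alpha\gamma x)$ members, and $q/\phi(q)\ll\log y$. This proves \eqref{main} when $\gamma\le e^{-y}$, for then $\log y\ll\log(2+\log(1/\gamma)/\log T)$. From now on suppose that $\gamma>e^{-y}$, and put
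\[
r=\Big\lceil12+\frac{4\log(1/\gamma)}{\log T}\Big\rceil,\qquad\text{so that}\quad T^{-r/4}\le\gamma T^{-3}\ll\alpha\gamma.
\]
Our task is to replace the factor $\log y$ by $\log r$.

Define
\[
F(v)=\int_{-1}^1(1-|t|)e^{itv}\,dt,\qquad\Sigma(X)=\sup_h\sum_{n\le X,\ (n,a)=1}F(f(n)-h).
\]
We have $0\le F(v)\le\min(1,4/v^2)$, and $F(v)\gg1$ for $|v|\le2$. Therefore $\Sigma(x)\asymp\alpha\gamma x$.

For $\xi=(t,\chi,\tau)$, with $t,\tau$ real and $\chi$ a character modulo $q$, put
\[
\|\xi\|^2=\sum_{y<p\le x}\frac1p\,\big|e^{itf(p)}\chi(p)p^{-i\tau}-1\big|^2.
\]
These triples form a group, which I write additively, and $\|\cdot\|$ is symmetric and satisfies the triangle inequality. A character to a modulus dividing $q$ is identified in this definition with the one it induces. Let $H=e^{20y}$. Call $(t,\chi)$ \emph{resonant} if $|t|\le1$ and $\|(t,\chi,\tau)\|\le y$ for some $|\tau|\le H$. Call $\chi$ \emph{exceptional} if it belongs to a resonant pair. Let $\cR$ be the compact set of $t$ for which $(t,\chi_0)$ is resonant, $\chi_0$ being principal.

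Hal\'asz's theorem \cite[Chapter III.4]{Te} implies that a multiplicative function with $|g|\le1$ satisfies
\[
\sum_{n\le X}g(n)\ll X(e^{-E/2}+H^{-1/2}),\qquad E=\min_{|\tau|\le H}\sum_{p\le X}\frac{1-\operatorname{Re}g(p)p^{-i\tau}}p.
\]
Let $\chi$ have modulus dividing $q$, let $|t|\le1$, and suppose that $(t,\chi)$ is not resonant. Then
\begin{equation}\label{hal}
\sum_{n\le X,\ (n,a)=1}e^{itf(n)}\chi(n)\ll Xe^{-10y}\qquad(\sqrt x\le X\le x),
\end{equation}
since here $E\ge y^2/2-O(\log T)$. In particular $\Sigma(x)\ll x(|\cR|+e^{-10y})$, so the measure of $\cR$ satisfies
\begin{equation}\label{meas}
|\cR|\gg\gamma/T.
\end{equation}

In the other direction, for $\chi\ne\chi_0$ and $|\tau|\le L$, the Siegel--Walfisz theorem and partial summation show that the sum of $\chi(p)p^{-1-i\tau}$ over $e^{\sqrt L}<p\le x$ is bounded. Hence
\begin{equation}\label{rep}
\|(0,\chi,\tau)\|^2\ge T/2.
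\end{equation}

\begin{lemma}
There is a divisor $q_1$ of $q$, all of whose prime factors exceed $r^2$, such that no nonprincipal character modulo $q_1$ is exceptional and
\[
\frac q{\phi(q)}\ll\frac{q_1}{\phi(q_1)}\log r.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group generated by the exceptional characters, and let $m$ be a prime dividing its order. I claim that the dimension $s$ of $\Gamma/\Gamma^m$ over $\mathbb F_m$ is at most $r$.

The character group modulo $q$ is a product of at most $y$ cyclic groups, each of order below $y$. So $m,s\le y$. Choose exceptional characters $\chi_1,\dots,\chi_s$ giving a basis of $\Gamma/\Gamma^m$, and corresponding triples $\xi_j=(t_j,\chi_j,\tau_j)$. Let $U$ be a power of $m$ with $T^{1/4}<U\le yT^{1/4}$. Consider the $U^s$ translates
\[
\cR+U^{-1}(b_1t_1+\dots+b_st_s),\qquad b_j\in\{0,1,\dots,U-1\}.
\]
Suppose that two of them meet. After cancelling a power of $m$ we obtain
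\[
U'(t-t')=c_1t_1+\dots+c_st_s,
\]
where $t,t'\in\cR$, the numbers $U'$ and $c_j$ are integers of size at most $U$, and some $c_j$ is prime to $m$. Let $\xi,\xi'$ be triples witnessing that $t,t'\in\cR$. Then
\[
\sum_jc_j\xi_j-U'(\xi-\xi')=(0,\chi,\tau),
\]
with $\chi=\prod\chi_j^{c_j}\ne\chi_0$ and $|\tau|\le(s+2)UH\le L$. The norm of this triple is at most $(s+2)Uy\le2T^{2/5}$, contrary to \eqref{rep}. The translates are therefore disjoint. They lie in $[-s-1,s+1]$, so \eqref{meas} gives $T^{s/4}\le T^2/\gamma$. This proves the claim.

The subgroup $\{\chi\in\Gamma:\chi^m=\chi_0\}$ also has dimension $s$. Its members have nontrivial components only at primes $\ell\equiv1\pmod m$. By linear algebra there is a set $\cS_m$ of at most $r$ such primes whose components determine the members of this subgroup. Let $\cS=\bigcup_m\cS_m$, and let $q_1$ be the product of the primes $\ell\mid q$ with $\ell>r^2$ and $\ell\notin\cS$. A nonprincipal character modulo $q_1$ cannot lie in $\Gamma$, since some power of it would have prime order $m$ and trivial components throughout $\cS_m$.

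It remains to show that $\sum_{\ell\in\cS,\ \ell>r^2}1/\ell\ll1$. Consider the primes $\ell\in\cS\cap(Y,2Y]$, where $Y\ge r^2/2$. At most $Y/(\log Y)^2$ of them belong to sets $\cS_m$ with $m\le Y/(r(\log Y)^2)$. The others have the form $bm+1$ with $m$ prime and $b\le2r(\log Y)^2\ll Y^{2/3}$. By \eqref{pair} they number
\[
\ll\sum_b\frac{Y}{\phi(b)(\log Y)^2}\ll\frac{Y\log(r\log Y)}{(\log Y)^2}.
\]
Taking $Y=2^j$, we bound the reciprocal sum by a constant times $\sum_{j\gg\log r}(\log r+\log j)/j^2\ll1$.
\end{proof}

The sieve favours integers with many small prime factors. To control them we must compare the concentration of $f$ on $[1,x/d]$ with that on $[1,x]$. The trivial inequality $\Sigma(x/d)\le\Sigma(x)$ is not enough.

\begin{lemma}
There is an absolute constant $c$ such that, for all $d\ge1$,
\[
\Sigma(x/d)\ll(cr)^r\alpha\gamma x\,d^{-3/4}.
\]
\end{lemma}

\begin{proof}
As $(4J)^r\le(cr)^r2^{J/4}$, it suffices to prove for integers $J\ge1$ that
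\begin{equation}\label{dy}
\Sigma(x2^{-J})\ll(4J)^r\alpha\gamma\,x2^{-J}.
\end{equation}
For $J<r$ this follows from $\Sigma(x2^{-J})\le\Sigma(x)$, and for $J>T$ from $\Sigma(X)\le X$. Assume that $r\le J\le T$, and put
\[
M_t(X)=\frac1X\sum_{n\le X,\ (n,a)=1}e^{itf(n)}.
\]

Let $t\in\cR$, and choose $|\tau|\le H$ with $\|(t,\chi_0,\tau)\|\le y$. Define a multiplicative function $b$ by
\[
1_{(n,a)=1}\,e^{itf(n)}n^{-i\tau}=\sum_{d\mid n}b(d).
\]
Then $|b|\le2$ on prime powers, and $\sum_{p\le x}|b(p)|/p\ll y\sqrt T$ by Cauchy's inequality. The standard upper bound for nonnegative multiplicative functions \cite[Theorem III.3.5]{Te} gives
\[
\sum_{d\le Y}|b(d)|\ll\frac Y{\log Y}\exp\Big(\sum_{p\le Y}\frac{|b(p)|}p\Big)\ll YL^{-3/4}\qquad(x^{1/4}\le Y\le x).
\]
Also $\sum_{m\le Y}m^{i\tau}=Y^{1+i\tau}/(1+i\tau)+O(H\sqrt Y)$ for $Y\ge1$, and $H=L^{o(1)}$. Interchanging summations, and summing the errors by parts, we find that
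\[
M_t(X)=\frac{X^{i\tau}}{1+i\tau}\sum_{d\le x}\frac{b(d)}d+O(L^{-1/2})\qquad(x/L\le X\le x).
\]
Consequently
\begin{equation}\label{lip}
M_t(x2^{-j})=2^{-ij\tau}M_t(x)+O(L^{-1/2})\qquad(0\le j\le J).
\end{equation}

Next we approximate $2^{-i\tau}$, as a function of $t$, by a characteristic function. Let $p_n$ be the $n$th prime. Give each $n$ with $e^{\sqrt L}<p_n\le x/3$ a probability proportional to $1/p_n$; the normalising sum is $\sim T/2$. Let $\kappa(t)$ be the characteristic function of the random variable $f(p_n)-f(p_{2n})$. By the prime number theorem, $p_{2n}/p_n=2+O(L^{-1/2})$. For $t\in\cR$ the mean of $|e^{itf(p)}p^{-i\tau}-1|$ is $O(y/\sqrt T)$, both for $p=p_n$ and for $p=p_{2n}$. Hence
\begin{equation}\label{kap}
|\kappa(t)-2^{-i\tau}|\le T^{-1/4}.
\end{equation}

For $z,\zeta$ in the closed unit disc, Taylor's formula gives
\[
z^J=\sum_{\nu<r}\binom J\nu\zeta^{J-\nu}(z-\zeta)^\nu+O(J^r|z-\zeta|^r).
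\]
The sum may be written $\sum_{j<r}c_j\zeta^{J-j}z^j$, where the $c_j$ depend only on $J,r$ and $\sum|c_j|\le(2J)^r$. Take $z=2^{-i\tau}$ and $\zeta=\kappa(t)$, and multiply by $M_t(x)$. By \eqref{lip} and \eqref{kap},
\[
M_t(x2^{-J})=\sum_{j<r}c_j\kappa(t)^{J-j}M_t(x2^{-j})+O\big((2J)^r\alpha\gamma\big).
\]
This relation also holds for $t\in[-1,1]\setminus\cR$, since by \eqref{hal} all the means in it are then $O(e^{-10y})$.

Multiply by $(1-|t|)e^{-ith}$ and integrate over $[-1,1]$. Each $\kappa^{J-j}$ is a characteristic function, so its effect is to average over translates of $h$. The integral attached to $c_j$ therefore lies between $0$ and $2^j\Sigma(x2^{-j})/x\ll2^r\alpha\gamma$. This proves \eqref{dy}.
\end{proof}

We can now complete the proof of \eqref{main}. By Lemmas 2 and 3 it is enough to show that
\begin{equation}\label{goal}
\frac{q_1}{\phi(q_1)}\sum_{\substack{n\le x,\ (n,a)=1\\(n-a,q_1)=1}}F(f(n)-h)\ll\alpha\gamma x.
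\end{equation}
Write $n=dn'$, where $d$ is made up of primes dividing $q_1$ and $(n',q_1)=1$. The terms with $d>\sqrt x$ contribute $O(x^{4/5})$, since the sum of $d^{-1/2}$ over all such $d$ is at most $4^y$.

For $d\le\sqrt x$, expand the indicator of $(dn'-a,q_1)=1$ in characters $\chi(n')$ modulo $q_1$. The coefficients have modulus at most $1$. By Lemma 3 and \eqref{hal}, the nonprincipal characters contribute $O(xe^{-7y})$ to \eqref{goal}. The coefficient of the principal character is
\[
\prod_{\ell\mid q_1,\ \ell\nmid d}\Big(1-\frac1{\ell-1}\Big)\le\frac{\phi(q_1)}{q_1}\,\psi(n),\qquad\psi(n)=\prod_{\ell\mid(n,q_1)}\frac\ell{\ell-1}.
\]
It thus remains to bound $\sum F(f(n)-h)\psi(n)$ over the $n\le x$ prime to $a$.

Take $u=r^2$. Then $\psi(n)^u=\sum_{e\mid(n,q_1)}\beta(e)$ with $\beta$ multiplicative, and $0\le\beta(\ell)\le4u/\ell$ because $\ell>u$. If $e\mid n$, split off the largest divisor $d$ of $n$ having the same prime factors as $e$. Additivity and positivity bound the terms with given $d$ by $\Sigma(x/d)$. Lemma 4 yields
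\[
\sum_{\substack{n\le x\\(n,a)=1}}F(f(n)-h)\psi(n)^u\ll(cr)^r\alpha\gamma x\prod_{\ell}\Big(1+\frac{4u}{\ell(\ell^{3/4}-1)}\Big)\le e^{O(u)}\alpha\gamma x.
\]
H\"older's inequality and $\Sigma(x)\ll\alpha\gamma x$ now give \eqref{goal}. Theorems 1 and 2 are proved.

\medskip

I turn to Theorem 3. The letters $L,T$ keep their meanings, while $q,r$ and the other auxiliary parameters are defined afresh. For part (i) we construct a function whose value reveals many quadratic characters of $n$.

Write $\gamma=T^{-R^3}$, so that $0\le R\le T^{1/3}$. If $R$ is bounded in terms of $a$, take $f(n)=\gamma^{-1}\log n$. Then $C\ll\gamma$. The shifted primes in $(x/2,x]$ have their values in $O(1/\gamma)$ unit intervals, so some $Q_h\gg\gamma$.

Suppose then that $R$ is large. Let $\ell_1,\dots,\ell_r$ be the odd primes up to $R$ that do not divide $a$, and let $q$ be their product. Then $1\le r\le R$, $q\le e^{2R}$ and $q/\phi(q)\gg\log R$. Choose an integer $B$ with $T^4\le B\le2L^2$ and
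\begin{equation}\label{B}
\frac{\phi(q)}q\,2^{-r}(\pi BT)^{-r/2}\asymp\gamma.
\end{equation}
This is possible because the left side exceeds $\gamma$ at the lower end of the range, is below $\gamma$ at the upper end, and changes by a factor at most $2$ at each step.

For each prime $p>L^{10}$ choose a random vector $b(p)\in\mathbb Z^r$. All coordinates are independent, each distributed as the number of heads in $2B$ fair tosses, less $B$. Put $b(p)=0$ for the other primes. Define an additive function $v$ with values in $\mathbb Z^r$ by $v(p^e)=0$ for $p\mid q$, and otherwise
\[
v(p^e)=\epsilon(p^e)+2b(p),\qquad\epsilon_j(p^e)\in\{0,1\},\quad(-1)^{\epsilon_j(p^e)}=\Big(\frac{p^e}{\ell_j}\Big).
\]
Let $d(n)$ be the largest divisor of $n$ made up of primes dividing $q$, and set
\[
f(n)=\sum_{j=1}^rx^{2j}v_j(n)+x^{2r+2}\log d(n).
\]
For $n\le2x$ we have $|v_j(n)|\le L^4$, so a unit interval containing $f(n)$ determines $d(n)$ and $v(n)$.

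Let $k(n)$ count the distinct prime factors of $n$ above $L^{10}$. At most $x^{19/20}$ integers $n\le2x$ have $k(n)=0$. For $k\ge1$, a sum of $k$ of our random coordinates takes the value $s$ with probability
\begin{equation}\label{bin}
4^{-kB}\binom{2kB}{kB+s}\le(\pi kB)^{-1/2}.
\end{equation}
By Stirling's formula the ratio of the two sides is $1+O(1/T)$ when $|s|\le T^{3/2}$.

First consider the integers. If $d(n)=d$ and $v(n)=u$, then $n/d$ lies in one of $2^{-r}\phi(q)$ reduced classes modulo $q$, determined by the parity of $u$. In any such class $c$, Shiu's theorem \cite{Sh} gives, uniformly for $1/2\le z\le1$,
\[
\sum_{\substack{n\le x\\n\equiv c\,(q)}}z^{k(n)}\ll\frac{x}{\phi(q)L}\exp\Big(\sum_{p\le x,\ p\nmid q}\frac{z^{k(p)}}p\Big)\ll\frac xq\,e^{-(1-z)(T+O(\log T))}.
\]
For $k\ge1$, the three cases $k\ge T$, $T/2\le k<T$ and $k<T/2$ show that
\[
(T/k)^{r/2}\le1+e^{r(1-k/T)}+T^{r/2}2^{T/2-k}.
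\]
Take $z=1$, $e^{-r/T}$ and $1/2$, and recall that $r\le T^{1/3}$. We find that the sum of $k(n)^{-r/2}$ over the members $n\le x$ of the class with $k(n)\ge1$ is $O(xq^{-1}T^{-r/2})$. By \eqref{B} and \eqref{bin}, the expected number of $n\le x$ with $d(n)=d$ and $v(n)=u$ is $O(\gamma x)$.

Changing one vector $b(p)$ changes this number by at most $x/p$. By the bounded differences inequality \cite{Mc}, the probability that it exceeds its mean by $\gamma x$ is at most
\[
\exp\Big(-2\gamma^2\Big/\sum_{p>L^{10}}p^{-2}\Big)\le e^{-L^8}.
\]
There are at most $x^2$ possible pairs $(d,u)$. Hence $C\ll\gamma$ with probability $1-O(1/x)$.

Now let $\cP$ be the set of primes $|a|<p\le x$ for which
\[
\Big(\frac{p+a}{\ell_j}\Big)=-\Big(\frac a{\ell_j}\Big)\qquad(1\le j\le r).
\]
These conditions define $2^{-r}\phi(q)$ classes modulo $q$, \emph{all of them reduced}. By the Siegel--Walfisz theorem $|\cP|\sim2^{-r}\pi(x)$. Apply the Bombieri--Vinogradov theorem to the moduli $q\ell$ with $\ell\le x^{1/3}$. Since $p+a$ has at most three larger prime factors, the mean over $\cP$ of $\omega(p+a)$, the number of distinct prime factors, is at most $T+O(1)$.

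Remove from $\cP$ the primes with $\omega(p+a)>T^{3/2}$ or $k(p+a)=0$. They form a proportion $O(T^{-1/2})$, and the mean of $k(p+a)$ over the rest is at most $T(1+O(T^{-1/2}))$. By convexity, and since $r\le T^{1/3}$, the sum of $k(p+a)^{-r/2}$ over the remaining primes is $\gg2^{-r}\pi(x)T^{-r/2}$.

Define $u\in\{0,1\}^r$ by $(-1)^{u_j}=-(a/\ell_j)$. For each remaining prime we have $d(p+a)=1$ and $v(p+a)\equiv u\pmod2$. By the remark after \eqref{bin}, the probability that $v(p+a)=u$ is $\gg(\pi Bk(p+a))^{-r/2}$. For the corresponding $h$, the expectation of $Q_h$ is therefore
\[
\gg2^{-r}(\pi BT)^{-r/2}\gg\gamma\frac q{\phi(q)}\gg\gamma\log R.
\]
As $Q_h\le1$, it is at least half its expectation with probability $\gg1/L$. Some choice of the $b(p)$ thus gives both $C\ll\gamma$ and $Q_h\gg\gamma\log R$, as required. When $x=N$ is prime we have $D\ll C$, and the same argument applies with $N-p$ in place of $p+a$ and $(N/\ell_j)$ in place of $(a/\ell_j)$.

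For part (ii), consider the pairs $(m,k)$ with $m\le\sqrt L$, $k$ prime and $x/4<mk\le x/2$. There are $\asymp xT/L$ of them, and each makes $N-mk$ prime for $\gg x/L$ integers $N\in(x,2x]$. There are $O(x/\sqrt L)$ couples of distinct pairs $(m,k),(m',k)$ sharing the same $k$. By \eqref{pair}, each couple makes both $N-mk$ and $N-m'k$ prime for $O(xT/L^2)$ values of $N$. Subtracting and averaging, we find an $N\in(x,2x]$ and $s\asymp xT/L^2$ distinct primes $k>\sqrt N$, each with a multiplier $m_k\le\sqrt L$ for which $N-m_kk$ is prime.

Let $f$ be completely additive, with $f(k)=-N^3\log m_k$ at these $s$ primes and $f(p)=N^3\log p$ at all others. For $n\le N$, either $f(n)=N^3\log n$, or $n=mk$ with $k$ a selected prime and $f(n)=N^3\log(m/m_k)$. Distinct values of $f$ on $[1,N]$ differ by more than $1$, and each is taken at most $s+1$ times. Hence $D\le(s+1)/\phi(N)\ll T^2/L^2$. On the other hand $f(N-p)=0$ for $s$ primes $p$, so $S_{-1}\gg T/L$. This completes the proof of Theorem 3.

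\medskip

Both terms of $\Delta_N$ are thus needed in Theorem 2, and the first term of $\Delta_x$ is needed in Theorem 1. I have not shown that the second term is needed for a fixed shift $a$. The last construction would there require a lower bound of Hardy--Littlewood strength for the prime pairs $k$, $mk-a$ with $m\le\sqrt{\log x}$.

\begin{thebibliography}{99}

\bibitem{CH} K. Chipeniuk and M. Hamel, \emph{On sums of sets of primes with positive relative density}, arXiv:0912.4910.

\bibitem{E1} P. D. T. A. Elliott, \emph{Additive functions on shifted primes}, Bull. Amer. Math. Soc. \textbf{27} (1992), 273--278.

\bibitem{E2} P. D. T. A. Elliott, \emph{The concentration function of additive functions on shifted primes}, Acta Math. \textbf{173} (1994), 1--35.

\bibitem{Fo} K. Ford, \emph{Poisson approximation of prime divisors of shifted primes}, arXiv:2408.03803.

\bibitem{Go} \'E. Goudout, \emph{Concentration simultan\'ee de fonctions additives}, arXiv:1809.06599.

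\bibitem{GSh} A. Granville and X. Shao, \emph{Bombieri--Vinogradov for multiplicative functions, and beyond the $x^{1/2}$-barrier}, arXiv:1703.06865.

\bibitem{GS} A. Granville and K. Soundararajan, \emph{Decay of mean values of multiplicative functions}, Canad. J. Math. \textbf{55} (2003), 1191--1230.

\bibitem{Ha} G. Hal\'asz, \emph{On the distribution of additive arithmetic functions}, Acta Arith. \textbf{27} (1975), 143--152.

\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve methods}, Academic Press, London, 1974.

\bibitem{Hu} S. D. Hughes, \emph{Two-point Chowla and multiplicative functions at shifted primes}, arXiv:2612.15815.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., Providence, RI, 2004.

\bibitem{Ma} K. Mallesham, \emph{Primes in sumsets}, arXiv:1710.07768.

\bibitem{Mc} C. McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics 1989, Cambridge Univ. Press, 1989, pp. 148--188.

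\bibitem{Ru} I. Z. Ruzsa, \emph{On the concentration of additive functions}, Acta Math. Acad. Sci. Hungar. \textbf{36} (1980), 215--232.

\bibitem{Sh} P. Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. Reine Angew. Math. \textbf{313} (1980), 161--170.

\bibitem{Te} G. Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, 3rd ed., Amer. Math. Soc., Providence, RI, 2015.

\bibitem{Ti} N. M. Timofeev, \emph{The Erd\H os--Kubilius conjecture concerning the value distribution of additive functions on the sequence of shifted primes} (Russian), Acta Arith. \textbf{58} (1991), 113--131.

\bibitem{TK} N. M. Timofeev and M. B. Khripunova, \emph{The concentration function of additive functions with special weight}, Math. Notes \textbf{76} (2004), 244--263.

\bibitem{Wo} S. Wong, \emph{Concentration function of additive functions on shifted twin primes}, Acta Arith. \textbf{84} (1998), 193--224.

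\end{thebibliography}

\end{document}
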